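\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Op}{O_{\mathbb{P}}}
\newcommand{\eps}{\varepsilon}

\title{The genus of random bipartite graphs with arbitrary part sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Do, Erde and Kang located the planarity threshold of the random bipartite graph $G(n_1,n_2,p)$ at $p=(n_1n_2)^{-1/2}$ and found the genus when $p$ is a constant multiple of this threshold. We determine the genus asymptotically for all $1\ll n_1\le n_2$ and all $p$ above the critical window, except when $p$ is within a constant factor of one of an explicit sequence of transition points. This covers the whole weakly supercritical regime, and shows that in the unbalanced case the genus becomes linear in the number of edges at $p=\Theta(1/n_1)$.

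Inside the transition ranges we find the order of the genus. For most choices of $n_1,n_2$ we also find the leading constant in an initial part of each range, and we obtain the corresponding result for $G(n,p)$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}

The \emph{genus} $g(G)$ of a graph $G$ is the least number of handles that must be added to the sphere before $G$ can be drawn on it without crossings. For the binomial random graph $G(n,p)$ its typical value is known for nearly every $p$. Following work of Archdeacon and Grable \cite{AG} on dense graphs, R\"odl and Thomas \cite{RT} proved that for each fixed $k\ge3$, with high probability (\emph{whp}),
\[
g(G(n,p))=(1+o(1))\frac{k-2}{4k}pn^2\qquad\text{if}\qquad n^{-\frac{k-2}{k-1}}\ll p\ll n^{-\frac{k-3}{k-2}}.
\]
Dowden, Kang and Krivelevich \cite{DKK} treated the range from just above the critical window up to $p=n^{-1+o(1)}$. These results leave out the transition ranges $p=\Theta(n^{-(k-2)/(k-1)})$, in which the length of a typical face drops from $k+1$ to $k$.

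Less is known about the random bipartite graph $G(n_1,n_2,p)$. It has vertex classes $N_1,N_2$ of sizes $n_1\le n_2$, and each pair in $N_1\times N_2$ forms an edge independently with probability $p$. Its genus was first studied by Jing and Mohar.

\begin{theorem}[\cite{JM}, Theorems 1.3 and 1.4]\label{t:JM}
Let $G=G(n_1,n_2,p)$ with $1\ll n_1\le n_2$.
\begin{enumerate}
\item[(i)] If $n_2=O(n_1)$, $k\ge3$ is fixed and $(n_1n_2)^{-\frac{k-1}{2k-1}}\ll p\ll(n_1n_2)^{-\frac{k-2}{2k-3}}$, then whp $g(G)=(1+o(1))\frac{k-1}{2k}pn_1n_2$.
\item[(ii)] If $p\gg n_1^{-2/3}$, then whp $g(G)=(1+o(1))\frac14pn_1n_2$.
\end{enumerate}
\end{theorem}

The sparse end was considered by Do, Erde and Kang.

\begin{theorem}[\cite{DEK}, Theorems 1.3, 1.4 and 1.6]\label{t:DEK}
Let $G=G(n_1,n_2,p)$ with $1\ll n_1\le n_2$ and $p=d/\sqrt{n_1n_2}$, where $d$ is constant.
\begin{enumerate}
\item[(i)] If $d<1$, then whp $G$ is planar.
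\item[(ii)] If $d>1$ and $n_1/n_2$ is constant, then whp $g(G)=(1+o(1))\gamma(d,n_1/n_2)pn_1n_2$, where $\gamma$ is given by an explicit series.
\item[(iii)] If $d>1$ and $n_1\ll n_2$, then whp $g(G)=(1+o(1))g(G(n_1,d^2/n_1))$.
\end{enumerate}
\end{theorem}

They extended (ii) to $p=(n_1n_2)^{-1/2+o(1)}$, and observed that the comparison with a binomial random graph in (iii) persists for $p\ll\min\{n_1^{-1},n_2^{-1/2}\}$. Their open problems concern the weakly supercritical regime, the behaviour of $\gamma$ at $d=1$, and the unbalanced case with $n_2^{-1/2}\ll p\ll n_1^{-1}$ or $n_1^{-1}\ll p\ll n_1^{-2/3}$. Later, Do, Erde, Kang and Missethan \cite{DEKM} found the excess of the giant component in the weakly supercritical regime for $n_1=n_2$, and suggested the genus as a further application.

Our aim is to fill these gaps, with no assumption on the ratio $n_1/n_2$.

\subsection{Main results}

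From now on $G=G(n_1,n_2,p)$ with $1\ll n_1\le n_2$, and
\[
a=pn_1,\qquad D=p^2n_1n_2 .
\]
So $a$ is the expected degree of a vertex of $N_2$, and $a^2\le D$. The first two theorems extend Theorem \ref{t:DEK} up to the critical window from both sides.

\begin{theorem}\label{main1}
Let $p=(1+\eps)/\sqrt{n_1n_2}$, where $\eps=\eps(n_1)$.
\begin{enumerate}
\item[(i)] If $\eps^3n_1\to-\infty$, then whp $G$ is planar.
\item[(ii)] If $\eps^3n_1=O(1)$, then $g(G)$ is bounded in probability.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Let $p=(1+\eps)/\sqrt{n_1n_2}$, where $\eps=O(1)$ and $\eps^3n_1\to\infty$. Let $(\rho_1,\rho_2)$ be the unique positive solution of $1-\rho_1=e^{-pn_2\rho_2}$, $1-\rho_2=e^{-pn_1\rho_1}$, and put
\[
\Xi=pn_1n_2(\rho_1+\rho_2-\rho_1\rho_2)-\rho_1n_1-\rho_2n_2 .
\]
Then $\Xi=\Theta(\eps^3n_1)$, and whp $g(G)=(1+o(1))\Xi/2$. If moreover $\eps\to0$, then whp
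\[
g(G)=(1+o(1))\,\frac83\cdot\frac{\eps^3n_1n_2}{(\sqrt{n_1}+\sqrt{n_2})^2}.
\]
\end{theorem}

This answers the question of \cite{DEK} on the weakly supercritical regime. It also gives a closed form for $\gamma$ when $d>1$, and shows that $\gamma\to0$ as $d\downarrow1$.

To describe larger $p$, define for integers $k\ge2$
\[
p_k=\min\Big\{(n_1n_2)^{-\frac{k-1}{2k-1}},\ n_1^{-\frac{k-2}{2k-2}}n_2^{-\frac12}\Big\},
\qquad
\Gamma_k=\frac{n_2}{2}\Big(a-1+e^{-a}-\frac{a(1-e^{-a})}{k}\Big),
\]
and let $\Gamma_\infty=\frac{n_2}2(a-1+e^{-a})$. The first term of the minimum is the smaller one precisely when $n_2<n_1^{k/(k-1)}$.

\begin{theorem}\label{main3}
The following hold whp.
\begin{enumerate}
\item[(i)] If $D\to\infty$ and $p\ll p_k$ for every fixed $k$, then $g(G)=(1+o(1))\Gamma_\infty$.
\item[(ii)] If $k\ge3$ is fixed and $p_k\ll p\ll p_{k-1}$, then $g(G)=(1+o(1))\Gamma_k$.
\item[(iii)] If $p=\Omega(n_2^{-1/2})$ and $p\ll(n_1n_2)^{-1/3}$, then $g(G)=(1+o(1))\big(1-e^{-p^2n_2}\big)\frac{n_1^2}{12}$.
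\item[(iv)] If $p\gg(n_1n_2)^{-1/3}$, then $g(G)=(1+o(1))\Gamma_2$.
\end{enumerate}
\end{theorem}

If $a\to\infty$, then $\Gamma_k\sim\frac{k-1}{2k}pn_1n_2$, so Theorem \ref{main3} contains Theorem \ref{t:JM}. If $a\to0$, then $\Gamma_k\sim\frac{k-2}{4k}p^2n_1^2n_2$ for $k\ge3$, in agreement with the remarks in \cite{DEK}, while $\Gamma_2\sim\frac1{24}p^3n_1^3n_2$. Part (iii) arises only for $n_2\gg n_1^2$. In that case the genus stays at $(1+o(1))n_1^2/12$ throughout $n_2^{-1/2}\ll p\ll(n_1n_2)^{-1/3}$, and then starts to grow again.

The only values of $p$ not covered so far lie in the \emph{transition ranges}
\[
p=\Theta(p_k)\quad(k\ge3)\qquad\text{and}\qquad p=\Theta\big((n_1n_2)^{-1/3}\big).
\]
For the order of magnitude these need not be excluded.

\begin{corollary}\label{main4}
If $p\ge(1+\delta)/\sqrt{n_1n_2}$ for a constant $\delta>0$, then whp
\[
g(G)=\Theta\big(\min\{pn_1n_2,\ p^2n_1^2n_2,\ n_1^2+p^3n_1^3n_2\}\big).
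\]
In particular, the genus is linear in the number of edges if $p=\Omega(1/n_1)$, and sublinear if $p\ll1/n_1$.
\end{corollary}

This settles the questions of \cite{DEK} on the unbalanced case. Our last result gives the leading constant in an initial part of the transition ranges. For $L\ge3$ and $t\ge0$, let $x_L(t)$ be the unique $x\in[0,1]$ with $x=(1+tx^{L-1})e^{-tx^{L-1}}$, and put
\[
\nu_L(\lambda)=\frac1L\int_0^\lambda x_L(t)^L\,dt .
\]

\begin{theorem}\label{main5}
Let $k\in\mathbb N$ and $c>0$ be fixed. The following hold whp.
\begin{enumerate}
\item[(i)] If $k\ge2$, $n_2\ll n_1^{k/(k-1)}$, $p=cp_k$ and $\lambda:=c^{2k-1}\le\frac1{2k-1}$, then
\[
g(G)=(1+o(1))\Big(1-\frac{1+\nu_{2k}(\lambda)}{k+1}\Big)\frac{pn_1n_2}{2}.
\]
\item[(ii)] If $k\ge3$, $n_2\gg n_1^{k/(k-1)}$, $p=cp_k$ and $\lambda:=c^{2k-2}\le\frac1{k-1}$, then
\[
g(G)=(1+o(1))\Big(1-\frac{2+\nu_{k}(\lambda)}{k+1}\Big)\frac{p^2n_1^2n_2}{4}.
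\]
\item[(iii)] If $k\ge3$, $q=cn^{-(k-2)/(k-1)}$ and $\lambda:=c^{k-1}\le\frac1{k-1}$, then
\[
g(G(n,q))=(1+o(1))\Big(1-\frac{2+\nu_{k}(\lambda)}{k+1}\Big)\frac{qn^2}{4}.
\]
\end{enumerate}
\end{theorem}

To our knowledge, (iii) is the first determination of the constant inside the transition ranges of R\"odl and Thomas. We do not determine the constant in the remaining parts of the transition ranges; see Section \ref{Dis}.

\subsection{Techniques and outline of the paper}

By Euler's formula, the genus is governed by the cyclomatic number and by the largest possible number of faces. For Theorem \ref{main2} we compute the former directly, which avoids the cancellation that arises from counting components when $n_1\ll n_2$. We explore $G$ one vertex of $N_1$ at a time, much as Wang \cite{Wang} does inside the critical window. Following Aldous \cite{Aldous}, we read off the number of surplus edges from the area under the exploration walk. First moment estimates then show that there are few faces.

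For Theorem \ref{main3} we must construct embeddings with many short faces. The general scheme is due to R\"odl and Thomas \cite{RT} and was also used in \cite{JM}: find the faces as a nearly perfect matching in a hypergraph, and then remove obstructions called blossoms. We add two ingredients. First, we colour the edges cyclically and allow a face to pass only between consecutive colours, so that short blossoms cannot occur. Second, when $a$ is bounded we fix the rotations in $N_2$ in advance, which is what accounts for the vertices of small degree in $\Gamma_k$.

For Theorem \ref{main5} we approximate the shortest cycles locally by a branching process, as Kahn and Park \cite{KP} do for triangles. We pack these cycles optimally, using a recursion in the spirit of Karp and Sipser \cite{KS}, and complete the embedding with faces of the next possible length.

Section \ref{Pre} collects the tools. Section \ref{sub} treats the subcritical regime and Section \ref{super} the supercritical one. Section \ref{Dis} describes what remains open.

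\section{Preliminaries}\label{Pre}

\subsection*{Notation}
In the proofs we write $n=n_1$. For a graph $H$, let $v(H)$, $e(H)$ and $\kappa(H)$ be its numbers of vertices, edges and components, and let $\beta(H)=e(H)-v(H)+\kappa(H)$. A \emph{dart} is an edge together with a direction. We write $X=\Op(f)$ if $X/f$ is bounded in probability. When proving convergence we freely pass to subsequences, for example to assume that $a$ has a limit in $[0,\infty]$.

\medskip
We use the following standard facts, for which see \cite{MT}. The genus is minor-monotone and additive over components. It is unaffected by leaves, subdivisions and parallel edges. Adding an edge or identifying two vertices increases it by at most one, and hence
\begin{equation}\label{e:glue}
g(H_1\cup H_2)\le g(H_1)+g(H_2)+|V(H_1)\cap V(H_2)|.
\end{equation}
A \emph{rotation system} assigns to each vertex a cyclic permutation of the edges at that vertex. Its \emph{faces} are the closed walks that follow these permutations. For connected $H$, Euler's formula gives $2g(H)=\beta(H)+1-f$, where $f$ is the maximum number of faces of a rotation system.

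\begin{lemma}\label{l:euler}
Let $\ell>0$, and suppose that $H$ has $c$ cycles of length less than $\ell$ and $e_c$ edges that lie on cycles. Then
\[
\beta(H)-c-\frac{2e_c}{\ell}\le 2g(H)\le\beta(H).
\]
\end{lemma}
\begin{proof}
The upper bound holds because each component has a face. For the lower bound, delete an edge from each cycle of length less than $\ell$, and then delete all bridges and isolated vertices. This lowers $\beta$ by at most $c$ and leaves at most $e_c$ edges. The minimum degree is now at least two, so every face contains a cycle and has length at least $\ell$. Thus there are at most $2e_c/\ell$ faces.
\end{proof}

Let $\mathcal W$ be a family of closed walks in $H$ which is \emph{dart-disjoint}, meaning that in total no dart is traversed twice. For a vertex $v$, put $\pi_v(e)=e'$ if some walk enters $v$ along $e$ and then leaves along $e'$. This is a partial injection on the edges at $v$. A \emph{blossom} is a cycle of some $\pi_v$ that misses an edge at $v$. The next lemma is a form of an observation from \cite{RT}.

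\begin{lemma}\label{l:faces}
If $\mathcal W$ has $b$ blossoms, then $2g(H)\le e(H)-v(H)+2\kappa(H)-|\mathcal W|+b$.
\end{lemma}
\begin{proof}
Discard one walk from each blossom. Every $\pi_v$ now extends to a cyclic permutation of the edges at $v$, and the remaining walks are faces of the resulting rotation system. Apply Euler's formula to each component.
\end{proof}

We use the following consequence of the theorem of Pippenger and Spencer \cite{PS} on the chromatic index of hypergraphs; see also \cite{Kahn}.

\begin{theorem}\label{t:PS}
For all $L\ge2$ and $\eta>0$ there is $\delta>0$ with the following property. If an $L$-uniform hypergraph $\mathcal H$ has all degrees at most $\Delta$ and all codegrees at most $\delta\Delta$, then it has a matching of size at least $(1-\eta)e(\mathcal H)/\Delta$.
\end{theorem}

\begin{lemma}\label{l:moment}
Fix $L\ge2$. Let $\mathcal H$ be a random $L$-uniform hypergraph and let $N,\Delta$ be deterministic. Suppose that
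\[
\E\,v(\mathcal H)=(1+o(1))N,\qquad \E\sum_{v}(\deg v-\Delta)^2=o(N\Delta^2),
\]
and that the expected number of ordered pairs of hyperedges, possibly equal, with at least two common vertices is $o(N\Delta^2)$. Then the expected size of a largest matching is $(1+o(1))N/L$.
\end{lemma}
\begin{proof}
The upper bound is trivial. By the Cauchy--Schwarz inequality, $\E\,e(\mathcal H)=(1+o(1))N\Delta/L$. Fix $\eta>0$ and let $\delta\le\eta$ be as in Theorem \ref{t:PS}. Delete each hyperedge containing a vertex of degree more than $(1+\delta)\Delta$ or a pair of codegree more than $\delta\Delta$. The number deleted is at most
\[
\frac{1+\delta}{\delta^2\Delta}\sum_v(\deg v-\Delta)^2+\frac1{\delta\Delta}\sum_{\{u,v\}}\operatorname{codeg}(u,v)^2,
\]
which has expectation $o(N\Delta)$. Apply Theorem \ref{t:PS} to what remains, and let $\eta\to0$.
\end{proof}

\section{Subcritical regime: proof of Theorem \ref{main1}}\label{sub}

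The following is the subgraph count of \cite[Section 3]{DEK}, with the dependence on $D$ made explicit. For $n_1=n_2$ it appears in \cite{DEKM}.

\begin{lemma}\label{l:sub}
If $D<1$, then $G$ is non-planar with probability $O\big((1-D)^{-3}n_1^{-1}\big)$.
\end{lemma}
\begin{proof}
A non-planar graph has a component with two cycles. It therefore contains a path on some number $\ell$ of vertices, together with two further edges joining its ends to other vertices of the path. Given the path, there are at most $\ell^2$ choices for these edges. The number of such paths in $K_{n_1,n_2}$, multiplied by $p^{\ell+1}$, is at most $2pD^{\ell/2}$ for even $\ell$, and at most $(n_1^{-1}+n_2^{-1})D^{(\ell+1)/2}$ for odd $\ell$. Since $p\le1/n_1$, the expected number of these subgraphs is at most $\frac2{n_1}\sum_\ell\ell^2D^{\ell/2}=O((1-D)^{-3}n_1^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
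Part (i) follows from Lemma \ref{l:sub}, since $1-D\ge|\eps|$. For (ii), let $\omega\to\infty$ arbitrarily slowly. By monotonicity and Theorem \ref{main2}, proved below, with $(\omega/n_1)^{1/3}$ in place of $\eps$, whp $g(G)=O(\omega)$. As $\omega$ is arbitrary, $g(G)$ is bounded in probability.
\end{proof}

\section{Supercritical regime}\label{super}
\subsection{The sparse case: proof of Theorem \ref{main2}}

In this subsection $\eps=O(1)$ and $\omega:=\eps^3n\to\infty$. So $D$ and $a$ are bounded, $p\to0$, and $D-1=\Theta(\eps)$. For $\tau\ge0$ put
\[
\phi(\tau)=\frac Da\big(1-e^{-a\tau}\big),\qquad \theta(\tau)=1-\tau-e^{-\phi(\tau)} .
\]

\begin{lemma}\label{l:theta}
The function $\theta$ is concave and has a unique positive zero $\rho=\rho_1<1$. We have $\rho=\Theta(\eps)$ and $\theta'(\rho)=-\Theta(\eps)$, and on $[0,2\rho]$ we have $\theta=O(\eps^2)$ and $\theta'=O(\eps)$. Moreover,
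\[
\Xi=n\int_0^\rho\phi'(\tau)\theta(\tau)\,d\tau=\Theta(\omega),
\]
and if $\eps\to0$ then $\Xi=(1+o(1))\frac{16\,\eps^3n}{3(1+a)^2}$.
\end{lemma}
\begin{proof}
We have $\theta(0)=0$, $\theta'(0)=D-1$ and $\theta(1)<0$. Also $\phi'=De^{-a\tau}$ and $-\theta''=e^{-\phi}\phi'(\phi'+a)$ are positive, and are $\Theta(1)$ uniformly on $[0,2]$. This gives uniqueness and all the orders of magnitude. Eliminating $\rho_2$ from the equations in Theorem \ref{main2} gives $\theta(\rho_1)=0$, so $\rho_1=\rho$ and $\rho_2=1-e^{-a\rho}$. Integrating by parts,
\[
\int_0^\rho\phi'\theta=(1-\rho)\phi(\rho)+\int_0^\rho\phi-\big(1-e^{-\phi(\rho)}\big)
=\frac Da(1-\rho)\rho_2+\frac Da\rho-\frac D{a^2}\rho_2-\rho=\frac\Xi n .
\]
If $\eps\to0$, then $D-1\sim2\eps$, and on $[0,2\rho]$ we have $\phi'=1+o(1)$ and $-\theta''=1+a+o(1)$. Thus $\rho\sim4\eps/(1+a)$, and the integral is asymptotic to $(1+a)\rho^3/12$.
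\end{proof}

Put
\[
T=\lfloor2\rho n\rfloor,\qquad T'=\lceil2pn_2T\rceil,\qquad r=\lceil\eps^2n\,\omega^{-1/4}\rceil .
\]
Then $T=\Theta(\eps n)$, both $pT$ and $pT'$ are $O(\eps)$, and $1\ll\sqrt T\ll r\ll\eps^2n$. Fix a set $R\subseteq N_1$ of size $r$, and let $S$ be the set of vertices in components of $G$ that meet $R$. Let $\mathcal E$ be the event that $|S\cap N_1|\le T$ and $|S\cap N_2|\le T'$.

\begin{lemma}\label{l:explore}
Whp $\mathcal E$ holds, $G-S$ is planar, and $e(G[S])-|S|+r=(1+o(1))\Xi$.
\end{lemma}
\begin{proof}
We explore $S$ as follows. Initially the vertices of $R$ are \emph{active} and all others are \emph{unseen}. In step $t$ we choose an active vertex $x_t$, which ceases to be active, and test each unseen vertex of $N_2$ for adjacency to $x_t$. We then \emph{process} the neighbours $z$ found in this way, one at a time: we test each unseen vertex of $N_1$ for adjacency to $z$, and make the neighbours active. We stop after the first step $t^*$ that leaves no active vertex. The edges found form a spanning forest of $G[S]$ with $r$ trees.

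To generate the answers, give each vertex outside $R$ an infinite sequence of independent trials with success probability $p$, and answer its $i$th test by its $i$th trial. Let $Y(t)$ and $V(t)$ be the numbers of vertices in $N_2$ and in $N_1\setminus R$, respectively, with a success in their first $t$ trials. For $t\le t^*$, we have processed $Y(t)$ vertices after step $t$, and the number of active vertices is
\[
A_t=r+V(Y(t))-t .
\]
We use this formula to define $A_t$ for all $t$.

The sequence $(n_2-Y(t))(1-p)^{-t}$ is a martingale, with variance $O(pn_2T)$ at time $T$. By Doob's inequality and the bound $|(1-p)^t-e^{-pt}|\le tp^2$,
\begin{equation}\label{e:Y}
\max_{t\le T}\big|Y(t)-n_2(1-e^{-pt})\big|=\Op\big(\sqrt{pn_2T}\big).
\end{equation}
In particular, whp $Y(T)\le T'$. Since $p^3n_2=aD/n^2$, we also get
\begin{equation}\label{e:pY}
\max_{t\le T}|pY(t)-\phi(t/n)|=\Op\big(\sqrt T/n\big).
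\end{equation}
The same argument gives $\max_{y\le T'}|V(y)-(n-r)(1-e^{-py})|=\Op(\sqrt T)$, as $pnT'=O(T)$. Hence, uniformly for $t\le T$,
\begin{equation}\label{e:A}
A_t=n\theta(t/n)+re^{-\phi(t/n)}+\Op(\sqrt T).
\end{equation}
The middle term is $\Theta(r)$. So whp $A_t>0$ for all $t\le\rho n$, and $A_t=n\theta(t/n)+o(\eps^2n)$ for all $t\le T$. By concavity, $\theta(\tau)\le\theta'(\rho)(\tau-\rho)$. It follows that whp $t^*=\rho n+o(\eps n)$, and so $\mathcal E$ holds.

Given the exploration, $G-S$ is a binomial random bipartite graph with classes of sizes $n-t^*$ and $n_2-Y(t^*)$. By \eqref{e:Y}, whp both are $\Omega(n)$ and
\[
p^2(n-t^*)(n_2-Y(t^*))=D(1-\rho)e^{-a\rho}+o(\eps)=1+\theta'(\rho)+o(\eps)=1-\Theta(\eps).
\]
By Lemma \ref{l:sub}, whp $G-S$ is planar.

The untested pairs inside $S$ are exactly the pairs $xz$ such that $x$ is active when we start to process $z$. Let $P$ be their number. Given the exploration, $e(G[S])-|S|+r$ has distribution $\mathrm{Bin}(P,p)$. If $z$ is processed in step $t$, then it lies in between $A_{t-1}-1$ and $A_t$ such pairs. As $pY(t^*)=O(\eps)$, we obtain from \eqref{e:A} that whp
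\[
pP=\sum_{t=1}^{t^*}\big(pY(t)-pY(t-1)\big)\,n\theta(t/n)+o(\omega).
\]
The supremum and the total variation of $n\theta$ on $[0,2\rho]$ are $O(\eps^2n)$. By \eqref{e:pY} and summation by parts, replacing $pY(t)$ by $\phi(t/n)$ therefore changes the sum by $\Op(\eps^2\sqrt T)$, which is whp $o(\omega)$. The resulting Riemann sum is $n\int_0^\rho\phi'\theta+o(\omega)$. Thus whp $pP=(1+o(1))\Xi\to\infty$, and Chebyshev's inequality completes the proof.
\end{proof}

\begin{lemma}\label{l:few}
Let $\ell_0=\frac{\log\omega}{2\eps}$.
\begin{enumerate}
\item[(i)] Whp $r-\kappa(G[S])=o(\omega)$.
\item[(ii)] The number of edges of $G[S]$ that lie on cycles is $\Op(\eps^2n)$.
\item[(iii)] Whp $G[S]$ has $o(\omega)$ cycles of length less than $\ell_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{l:explore} and Markov's inequality, it suffices to bound the expectation of each quantity multiplied by the indicator of $\mathcal E$.

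(i) The difference $r-\kappa(G[S])$ is at most the number of $x\in R$ that are connected to another vertex of $R$. Such an $x$ has a neighbour in the set $S'\subseteq S$ of vertices reachable from $R\setminus\{x\}$ in $G-x$. This set is independent of the edges at $x$, and on $\mathcal E$ it has at most $T'$ vertices in $N_2$. So the expectation is at most $rpT'=O(r\eps)=o(\omega)$.

(ii) For $x\in N_1$ and $z\in N_2$, let $\mathcal A_{xz}$ be the event that $\mathcal E$ holds and $x,z\in S$. Deleting an edge that lies on a cycle does not change $S$. Hence the probability that $\mathcal E$ holds and $xz$ lies on a cycle of $G[S]$ is at most
\[
p\,\Pb(G-xz\in\mathcal A_{xz})\le\frac p{1-p}\Pb(\mathcal A_{xz}).
\]
Summing over $x$ and $z$ gives at most $\frac p{1-p}TT'=O(\eps^2n)$.

(iii) There are at most $(n_1n_2)^\ell/(2\ell)$ cycles of length $2\ell$ in $K_{n_1,n_2}$, and a proportion at most $\ell r/n=O(\ell\eps)$ of them meet $R$. If a cycle $C$ of $G[S]$ avoids $R$, then some edge joins $C$ to the set $S'\subseteq S$ of vertices reachable from $R$ in $G-V(C)$. Given $C\subseteq G$, the probability that this happens and $\mathcal E$ holds is at most $p\ell(T+T')=O(\ell\eps)$. So cycles of length $2\ell$ contribute $O(\eps D^\ell)$ to the expectation. For $2\ell<\ell_0$ we have $D^\ell\le e^{2\ell\eps}\le\sqrt\omega$, and the total is $O(\sqrt\omega\log\omega)$.
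\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemmas \ref{l:explore} and \ref{l:few}(i), whp $g(G)=g(G[S])$ and $\beta(G[S])=(1+o(1))\Xi$. By Lemma \ref{l:euler} with $\ell=\ell_0$ and the rest of Lemma \ref{l:few}, whp $2g(G[S])=\beta(G[S])-o(\omega)$. The remaining claims follow from Lemma \ref{l:theta}, since $a=(1+\eps)\sqrt{n_1/n_2}$.
\end{proof}

\subsection{The denser case: proof of Theorem \ref{main3} and Corollary \ref{main4}}

In this subsection $D\ge1$. Let $m_j$ be the number of vertices of degree $j$ in $N_2$. For $2\le k\le\infty$ put
\[
\Psi_k=\sum_{j\ge2}\Big(j-1-\frac jk\Big)m_j,\qquad\text{and let}\qquad \Lambda=n_2\min\{a,a^2\}\ge n\sqrt D .
\]
Note that $2\Gamma_k$ is the expectation $\Psi_k$ would have if the degrees were Poisson with mean $a$. In particular, $\Gamma_k=\Theta(\Lambda)$ for $k\ge3$, and $\Gamma_2=\Theta(n_2\min\{a,a^3\})$. The point $p_k$ is the solution of $D^k=\Lambda$, and $D^k/\Lambda$ lies between $(p/p_k)^{2k-2}$ and $(p/p_k)^{2k-1}$.

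\begin{lemma}\label{l:degrees}
Fix $2\le k\le\infty$. If $\Gamma_k\to\infty$, then whp $\Psi_k=(2+o(1))\Gamma_k$. If $a=O(1)$, $j$ is fixed and $n_2a^j\to\infty$, then whp $m_j=(1+o(1))n_2e^{-a}a^j/j!$.
\end{lemma}
\begin{proof}
If $a\to\infty$, then $\Psi_k=(1-1/k)e(G)+O(n_2)$ and the claim is immediate. Let $a=O(1)$. The degrees in $N_2$ are independent. Each equals $j$ with probability at most $a^j/j!$, and for fixed $j$ this probability is $(1+o(1))e^{-a}a^j/j!$. So $\Psi_k$ and $m_j$ have the stated means, and their variances are at most a constant times their means. Apply Chebyshev's inequality.
\end{proof}

Deleting the vertices of $N_2$ of degree at most one leaves a graph with the same genus, with $\sum_{j\ge2}jm_j$ edges, and with cyclomatic number between $\Psi_\infty-n$ and $\Psi_\infty$. Hence, if $C_k$ denotes the number of cycles of length less than $2k$ in $G$, Lemma \ref{l:euler} gives
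\begin{equation}\label{e:lower}
\Psi_k-n-C_k\le2g(G)\le\Psi_\infty .
\end{equation}
Here $C_2=0$ and $\E\,C_k\le kD^{k-1}$.

As in \cite{DEK}, the \emph{$2$-centre} of $G$ is the simple graph $H$ on $N_1$ in which $x$ and $y$ are adjacent if some vertex of $N_2$ has neighbourhood $\{x,y\}$. Let $Z=\sum_{j\ge3}jm_j$. By the standard facts in Section \ref{Pre},
\begin{equation}\label{e:centre}
g(H)\le g(G)\le g(H)+Z,\qquad\text{and}\qquad \E Z\le n_2a^3 .
\end{equation}

\begin{lemma}\label{l:centre}
Given $e(H)$, the graph $H$ is uniformly distributed. If $a=O(1)$, then whp
\[
e(H)=(1+o(1))\big(1-\exp(-p^2n_2e^{-a})\big)\frac{n^2}2 .
\]
\end{lemma}
\begin{proof}
Given $m_2$, the edge set of $H$ is the set of values taken by $m_2$ independent uniformly random pairs. This proves the first claim. Whp $m_2=(1+o(1))p^2n_2e^{-a}\binom n2$, which gives the stated conditional mean. The events that given pairs occur are negatively correlated, so the conditional variance is at most the mean.
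\end{proof}

The next lemma will supply the faces.

\begin{lemma}\label{l:circuits}
Fix $L\ge2$. For $i\in\Z_L$, let $V_i$ be a set of size $v_i$ and let $E_i$ be a set of $s$ labelled arcs, each with a uniformly random tail in $V_i$ and a uniformly random head in $V_{i+1}$, all chosen independently. Call $(e_i)\in\prod_iE_i$ a \emph{circuit} if the head of $e_{i-1}$ is the tail of $e_i$ for every $i$. If $s\gg\max_iv_i$ and $s^{L-1}\gg\prod_iv_i$, then the maximum number of arc-disjoint circuits is $(1-o(1))s$, both whp and in expectation.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the hypergraph of circuits on the $Ls$ arcs. Each arc has expected degree $\Delta=s^{L-1}/\prod_iv_i\to\infty$. Condition on a given tuple being a circuit, and let $J\subseteq\Z_L$ be non-empty. Consider a second tuple that agrees with the first in exactly the coordinates in $J$. Its condition at $V_i$ holds automatically if $i-1,i\in J$, and otherwise holds independently with probability $1/v_i$. So the expected number of circuits of this kind is
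\[
\mu_J=(s-1)^{L-|J|}\prod_{i:\ \{i-1,i\}\not\subseteq J}v_i^{-1}
=(1+o(1))\,\Delta\, s^{1-|J|}\prod_{i:\ \{i-1,i\}\subseteq J}v_i .
\]
If $|J|=1$, then $\mu_J=(1+o(1))\Delta$. If $2\le|J|<L$, then the last product has at most $|J|-1$ factors, so $\mu_J=o(\Delta)$. If $|J|=L$, then $\mu_J=1=o(\Delta)$.

Thus each degree has second moment $(1+o(1))\Delta^2$, and the expected number of pairs of circuits with two common arcs is $o(s\Delta^2)$. Lemma \ref{l:moment} gives the claim in expectation. It then holds whp by Markov's inequality, as there are never more than $s$ disjoint circuits.
\end{proof}

Let $B(n,j,h)$ be the bipartite graph obtained by joining each of $h$ new vertices to an independent uniformly random $j$-subset of $N_1$.

\begin{lemma}\label{l:B}
Fix $j,k\ge2$. If $h^{k-1}\gg n^k$, then, both whp and in expectation,
\[
2g(B(n,j,h))\le\Big(j-1-\frac jk+o(1)\Big)h .
\]
\end{lemma}
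\begin{proof}
Let $M\to\infty$ so slowly that $h^{k-1}\gg(Mn)^k$; in particular $h\gg Mn$. For each new vertex $z$, list its neighbours in a uniformly random order as $x_i(z)$, $i\in\Z_j$. Give the edge $zx_i(z)$ an independent uniform colour $c_i(z)\in\Z_M$. We represent the walk $x_i(z),z,x_{i+1}(z)$ by an arc on the set $V=N_1\times\Z_M$, with
\[
\text{tail }\big(x_i(z),c_i(z)\big)\qquad\text{and head }\big(x_{i+1}(z),c_{i+1}(z)+1\big).
\]
Different pairs $(z,i)$ give walks with no common dart.

Fix $i$. The $h$ corresponding arcs are independent, and are uniform subject to their two ends having different first coordinates. We can therefore couple them with independent uniform arcs on $V$, so that each arc differs with probability $1/n$. Split them into $k$ sets of size $\lfloor h/k\rfloor$, ignoring the remainder, and apply Lemma \ref{l:circuits} with $L=k$ and all $V_i$ equal to $V$. After discarding the circuits affected by the coupling, whp we have $(1-o(1))h/k$ disjoint circuits. Each gives a closed walk in $B(n,j,h)$.

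Taking the union over $i$, whp we obtain a dart-disjoint family of $(1-o(1))jh/k$ closed walks. At a new vertex $z$, the map $\pi_z$ is a restriction of a cyclic permutation, so it has no blossom. At $x\in N_1$, the map $\pi_x$ increases the colour by one, so each of its cycles has length at least $M$. Hence there are at most $jh/M$ blossoms. The graph has $jh$ edges, $n+h$ vertices and at most $n$ components, so Lemma \ref{l:faces} gives the bound whp. It holds in expectation because the genus is always at most $jh$.
\end{proof}

\begin{lemma}\label{l:upper}
Suppose that $k\ge3$ is fixed and $p\gg p_k$, or that $k=2$ and $p\gg(n_1n_2)^{-1/3}$. Then whp $g(G)\le(1+o(1))\Gamma_k$.
\end{lemma}
\begin{proof}
In both cases $D^k\gg\Lambda$ and $D\to\infty$. We distinguish three cases.

\emph{Case 1: $a\to\infty$.} Condition on $e(G)=h$, where $h=(1+o(1))pn_1n_2$. Then $h\gg n_2$, and $D^k\gg\Lambda$ means that $h^{2k-1}\gg(n_1n_2)^k$. Let $M\to\infty$ so slowly that $s=\lfloor h/(kM)\rfloor$ also satisfies these two bounds. List the edges in uniformly random order, and give each colour in $\Z_M$ to a block of $ks$ consecutive edges.

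Fix $c\in\Z_M$. The edges of colours $c$ and $c+1$ form a uniformly random sequence of $2ks$ distinct elements of $N_1\times N_2$. It can be coupled with an independent uniform sequence so that each term differs with probability at most $2ks/(n_1n_2)\le2/M$. Direct the edges of colour $c+1$ from $N_1$ to $N_2$, direct those of colour $c$ from $N_2$ to $N_1$, and split each colour into $k$ sets of size $s$. Apply Lemma \ref{l:circuits} with $L=2k$ and the $V_i$ alternately equal to $N_1$ and $N_2$. After discarding the circuits affected by the coupling, we obtain at most $s$, and in expectation $(1-o(1))s$, disjoint closed walks in $G$.

Each dart is available for at most one value of $c$. So by Markov's inequality, whp the union over $c$ is a dart-disjoint family of $(1-o(1))h/k$ closed walks. The map $\pi_v$ increases the colour by one if $v\in N_1$, and decreases it by one if $v\in N_2$. Hence there are at most $2h/M$ blossoms. By Lemma \ref{l:faces}, whp $2g(G)\le(1-1/k+o(1))h=(2+o(1))\Gamma_k$.

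\medskip
In the other two cases we condition on the degrees in $N_2$. The subgraph $G_j$ induced by $N_1$ and the vertices of degree $j$ in $N_2$ is then distributed as $B(n,j,m_j)$.

\emph{Case 2: $a$ tends to a positive constant.} Here $n_2$ and $\Lambda$ are both $\Theta(Dn)$. For each fixed $j$, whp $m_j=\Theta(Dn)$, so $D^k\gg\Lambda$ gives $m_j^{k-1}\gg n^k$. By Lemma \ref{l:B} and \eqref{e:glue}, for each fixed $J$, whp
\[
2g(G)\le\Psi_k+o(n_2)+2Jn+2\sum_{j>J}jm_j .
\]
The last sum has expectation at most $n_2\sum_{j>J}ja^j/j!$. Let $J\to\infty$ slowly and apply Lemma \ref{l:degrees}.

\emph{Case 3: $a\to0$.} Let $k\ge3$. Whp $m_2=(1+o(1))Dn/2$, so $m_2^{k-1}\gg n^k$, and whp $Z=o(m_2)$. By Lemma \ref{l:B}, whp
\[
2g(G)\le2g(G_2)+2Z\le(1-2/k+o(1))m_2=(2+o(1))\Gamma_k .
\]
Now let $k=2$. Whp $m_3=(1+o(1))n_2a^3/6\gg n^2$ and $\sum_{j\ge4}jm_j=o(m_3)$. Adding all vertices of degree two to $G_3$ increases the genus by at most $\binom n2$, because parallel paths cost nothing. By Lemma \ref{l:B}, whp $2g(G)\le(1/2+o(1))m_3=(2+o(1))\Gamma_2$.
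\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
In all parts $D\to\infty$, so $n=o(\Lambda)$. If $k\ge3$ and $p\ll p_{k-1}$, then $\E\,C_k=o(\Lambda)$. By \eqref{e:lower} and Lemma \ref{l:degrees}, whp $g(G)\ge(1-o(1))\Gamma_k$. Together with Lemma \ref{l:upper} this proves (ii).

In (i) this lower bound holds for every fixed $k$, and $\Gamma_k\ge(1-2/k)\Gamma_\infty$. The matching upper bound is in \eqref{e:lower}. In (iv) we have $\Gamma_2\gg n$ and $C_2=0$, so the claim follows from \eqref{e:lower} and Lemmas \ref{l:degrees} and \ref{l:upper}.

In (iii) we have $n_2a^3\ll n^2$ and $p^2n_2=\Omega(1)$, which force $a\to0$. By \eqref{e:centre} and Lemma \ref{l:centre}, it suffices to show that a uniformly random graph $H$ on $N_1$ with $\Theta(n^2)$ edges whp has genus $(1/6+o(1))e(H)$. This is essentially the result of \cite{AG}, but it follows quickly from the above.

By Lemma \ref{l:euler} with $\ell=3$, always $g(H)\ge e(H)/6-n/2$. Split the edges at random into $\lceil\log n\rceil$ classes of nearly equal size. A class of size $h$ is a uniformly random graph with $h$ edges. It can be generated by taking the $2$-centre of $B(n,2,h)$ and adding random edges, of which we need $O(h^2/n^2)=o(h)$ in expectation. Since $h^2\gg n^3$, Lemma \ref{l:B} with $j=2$ and $k=3$ bounds its expected genus by $(1/6+o(1))h$. By \eqref{e:glue}, $\E\,g(H)\le(1/6+o(1))e(H)$. Markov's inequality, applied to $g(H)-e(H)/6+n/2\ge0$, completes the proof.
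\end{proof}

\begin{proof}[Proof of Corollary \ref{main4}]
Let $f$ be the minimum in the statement. By Theorem \ref{main2} and monotonicity, whp $g(G)=\Omega(n)$. So it suffices to show that whp $cf-n\le g(G)\le Cf$ for absolute constants $c,C>0$.

If $a\ge1$, then $f$, $\Gamma_2$ and $\Gamma_\infty$ are all $\Theta(n_2a)$, and we apply \eqref{e:lower} with $k=2$. Let $a\le1$, so that $f=\min\{Dn,n^2+n_2a^3\}$. The mean and variance of $Z$ are $O(n_2a^3)$, so whp $Z=O(n^2+n_2a^3)$. The upper bound now follows from \eqref{e:lower} and \eqref{e:centre}. If $n_2a^3\ge n^2$, then $\Gamma_2=\Omega(f)$, and the lower bound again follows from \eqref{e:lower}. Otherwise $f\le2\min\{Dn,n^2\}$, so whp $e(H)=\Omega(f)$ by Lemma \ref{l:centre}, and $g(G)\ge g(H)\ge e(H)/6-n/2$.
\end{proof}

\subsection{The transition ranges: proof of Theorem \ref{main5}}

We treat two settings at once. In both, $G$ now denotes the random graph obtained from a host graph $K$ by keeping each edge independently with probability $p$.
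\begin{enumerate}
\item[(A)] $K=K_{n_1,n_2}$, $a\to\infty$, $L=2k\ge4$ and $L'=2k+2$. We put $w_\ell=pD^{(\ell-1)/2}$ for odd $\ell$, and $w_\ell=D^{\ell/2}/n_1$ for even $\ell$.
\item[(B)] $K=K_n$, $pn\to\infty$, $L=k\ge3$ and $L'=k+1$. We put $w_\ell=p^\ell n^{\ell-1}$.
\end{enumerate}
We assume that $w_{L-1}\to\lambda\in(0,\frac1{L-1}]$, and write $h=p\,e(K)$, $\nu=\nu_L(\lambda)$ and $\Delta=w_{L'-1}$. In both settings $v(K)=o(h)$, the expected number of paths of length $\ell$ between two given vertices is at most $w_\ell$, and $w_\ell\ll w_{\ell+1}$ for every $\ell$. We shall prove that
\begin{equation}\label{e:window}
2\,\E\,g(G)=\Big(1-\frac2{L'}-\Big(1-\frac L{L'}\Big)\nu+o(1)\Big)h .
\end{equation}

A cycle is \emph{attached} to a graph $F$ at an edge $e$ if it meets $F$ in exactly $e$ and the ends of $e$. Attaching an $L$-cycle creates no other new $L$-cycle, because any new cycle contains the whole added path.

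\begin{lemma}\label{l:ears}
Let $F\subseteq K$ have $O(1)$ vertices, and condition on $F\subseteq G$. For $\ell\in\{L,L'\}$, the expected number of $\ell$-cycles attached at a given edge of $F$ is $(1+o(1))w_{\ell-1}$. The expected number of $\ell$-cycles that share an edge with $F$, but are neither attached to $F$ nor contained in it, is $o(w_{\ell-1})$.
\end{lemma}
\begin{proof}
The first claim is a direct count. A cycle of the second kind consists of edges of $F$ together with one or more paths that meet $F$ only in their ends, each of length at most $\ell-2$. There are $O(1)$ choices for the edges, ends and lengths, and each choice contributes at most the product of the corresponding numbers $w_i$. If $\ell=L$, then every factor is $o(1)$. If $\ell=L'$, then every factor is $o(\Delta)$. At most one of the paths has length $L$ or more, so all other factors are $O(1)$.
\end{proof}

Let $\mathcal T_t$ be the random graph grown from a root edge by attaching at every edge, old or new, an independent $\mathrm{Po}(t)$ number of $L$-cycles. It is almost surely finite for $t\le\frac1{L-1}$.

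\begin{lemma}\label{l:local}
Let $F$ be as in Lemma \ref{l:ears}, and condition on $F\subseteq G$. Form $\overline F$ from $F$ by adding $L$-cycles of $G$ that share an edge with the current graph, for as long as possible. Then whp $\overline F$ arises from $F$ by successively attaching $L$-cycles, and the graphs growing from the edges of $F$ converge jointly in distribution to independent copies of $\mathcal T_\lambda$.
\end{lemma}
\begin{proof}
Let $F'\subseteq K$ arise from $F$ by attaching a bounded number of $L$-cycles. Given $F'\subseteq G$, let $X$ count the $L$-cycles that share an edge with $F'$ and are not contained in it. We compute the $r$th factorial moment of $X$ by adding $r$ such cycles one at a time and applying Lemma \ref{l:ears} to the current graph. Sequences in which each cycle is attached to the current graph contribute $(\lambda e(F'))^r+o(1)$. In any other sequence, the first cycle that is not attached is also not contained in the current graph. It contributes a factor $o(1)$, and every other cycle contributes a factor $O(1)$. So $X$ converges to $\mathrm{Po}(\lambda e(F'))$, and
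\[
\Pb\big(\overline F=F'\mid F\subseteq G\big)=(1+o(1))\,p^{e(F')-e(F)}e^{-\lambda e(F')}.
\]
Order the cycles attached at each edge at random, and fix a finite ordered shape in which $c_e$ cycles are attached at the edge $e$. Summing over its copies $F'$ gives a factor $\lambda+o(1)$ for each cycle, and the random ordering gives a factor $1/c_e!$ for each edge. So the probability of the shape tends to $\prod_ee^{-\lambda}\lambda^{c_e}/c_e!$. This is its probability under independent copies of $\mathcal T_\lambda$. These limits sum to one, because $\mathcal T_\lambda$ is almost surely finite.
\end{proof}

The \emph{cluster} of an edge $e$ of $G$ is the graph $\overline e$. The clusters partition $E(G)$. A cluster is \emph{good} if it arises from an edge by successively attaching $L$-cycles. By Lemma \ref{l:local}, the expected number of edges outside good clusters is $o(h)$. A \emph{packing} is a set of $L$-cycles that covers each edge at most twice. Let $Q$ be the maximum size of a packing inside the good clusters.

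\begin{lemma}\label{l:packing}
We have $\E\,Q=(\nu+o(1))h$.
\end{lemma}
\begin{proof}
Call an edge of $\mathcal T_t$ \emph{free} if the graph growing from it has a maximum packing that covers this edge at most once. Restricting an edge to be covered at most once lowers the optimum in that graph by $0$ if the edge is free, and by $1$ otherwise. So using a cycle attached at the root gains $1$ if its other $L-1$ edges are all free, and gains nothing otherwise. Hence the root is free if and only if at most one cycle attached at it has all its other edges free. The probability $x$ that the root is free thus satisfies $x=\Pb(\mathrm{Po}(tx^{L-1})\le1)$. The right side decreases in $x$, so the solution is unique and $x=x_L(t)$.

Give the $L$-cycles in good clusters independent uniform labels in $[0,\lambda]$, and make them available in increasing order. A cycle $C$ increases the maximum size of a packing, by one, exactly when all its edges are free with respect to the cycles of smaller label. By Lemma \ref{l:local} with $F=C$, given that $C\subseteq G$, whp it lies in a good cluster, and if its label is $t$ then it increases the maximum with probability $x_L(t)^L+o(1)$. The expected number of $L$-cycles is $(1+o(1))\lambda h/L$, and averaging over $t$ gives the result.
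\end{proof}

\begin{proof}[Proof of \eqref{e:window}]
\emph{Lower bound.} Delete the edges outside good clusters and the edges on cycles of length less than $L$. Then pass to the $2$-core, and delete every component that is a cycle. In expectation $o(h)$ edges are lost, since the last two steps remove at most $v(K)$ edges.

Consider any rotation system of the remaining graph. A face that is not a cycle splits at a repeated vertex into two closed walks that each contain a cycle, so it has length at least $2L\ge L'$. Hence every face of length less than $L'$ is an $L$-cycle. No cycle bounds two faces, as all its vertices would then have degree two. So the faces of length $L$ form a packing, and there are at most $Q$ of them. Counting darts, the total number of faces is at most $2e(G)/L'+(1-L/L')Q$. Euler's formula and Lemma \ref{l:packing} give the lower bound.

\medskip
\emph{Upper bound.} Every packing in a good cluster can be oriented so as to be dart-disjoint: orient its cycles in the order in which they were attached, noting that each shares at most one edge with the earlier ones. Independently in each good cluster, choose uniformly among all maximum packings oriented in this way. Let $\mathcal W_0$ be their union, so that $|\mathcal W_0|=Q$. Call a dart of $G$ \emph{spare} if $\mathcal W_0$ does not use it. The choice is invariant under isomorphisms and under reversing all orientations. So by Lemma \ref{l:packing}, given that an edge is in $G$, each of its darts is spare with probability tending to
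\[
\alpha=1-L\nu/2 .
\]
We have $\alpha\ge e^{-\lambda}>0$, since an edge lies in no $L$-cycle with probability tending to $e^{-\lambda}$.

No map $\pi_v$ of $\mathcal W_0$ has a cycle. Otherwise, among the $L$-cycles involved, the one attached last would share two edges with the earlier ones. So $\pi_v$ divides the edges at $v$ into paths, possibly trivial, which we call \emph{chains}. Each chain lies within one cluster. It has exactly one spare dart entering $v$, along its last edge, and exactly one leaving $v$, along its first edge.

Fix $M\ge2$, and give each chain at each vertex an independent uniform colour in $\Z_M$. Call a directed $L'$-cycle \emph{admissible} if all its darts are spare and, at each of its vertices, it passes from a chain of some colour $c$ to a chain of colour $c+1$. Let $\mathcal H$ be the hypergraph of admissible cycles on the set of spare darts. Put $\Delta'=\alpha^{L'-1}M^{-L'}\Delta$.

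Let $F$ be an $L'$-cycle, or the union of two $L'$-cycles that are attached to each other. Then $F$ contains no $L$-cycle. By Lemma \ref{l:local}, given $F\subseteq G$, whp the edges of $F$ lie in distinct good clusters, and these are asymptotically independent. In particular, whp the edges of $F$ at any vertex lie in distinct chains. It follows that a directed $L'$-cycle of $G$ is admissible with probability $\alpha^{L'}M^{-L'}+o(1)$. Likewise, two attached directed cycles through the same dart are both admissible with probability $\alpha^{2L'-1}M^{-2L'}+o(1)$.

By Lemma \ref{l:ears}, all other pairs of $L'$-cycles through a given dart number $o(\Delta^2)$ in expectation. So for a dart $d$, given that its edge is in $G$, and with $\deg d=0$ if $d$ is not spare,
\[
\E\deg d=(\alpha+o(1))\Delta',\qquad \E(\deg d)^2=(\alpha+o(1))\Delta'^2 .
\]
Hence $\E\sum_{d\text{ spare}}(\deg d-\Delta')^2=o(h\Delta'^2)$. Lemma \ref{l:ears} also shows that the expected number of pairs of hyperedges with two common darts is $o(h\Delta^2)$. By Lemma \ref{l:moment} with $N=2\alpha h$, there is a matching $\mathcal W_1$ in $\mathcal H$ with $\E|\mathcal W_1|=(2\alpha+o(1))h/L'$.

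The family $\mathcal W_0\cup\mathcal W_1$ is dart-disjoint. Any cycle of one of its maps $\pi_v$ runs through whole chains of consecutive colours, so it has length at least $M$. Thus there are at most $2e(G)/M$ blossoms, and Lemma \ref{l:faces} gives
\[
2\,\E\,g(G)\le\Big(1-\nu-\frac{2-L\nu}{L'}+\frac2M+o(1)\Big)h .
\]
As $M$ is arbitrary, this proves \eqref{e:window}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main5}]
Changing one edge changes the genus by at most one. So the Efron--Stein inequality \cite{ES} gives $\operatorname{Var}g(G)\le h$, and whp $g(G)=\E\,g(G)+o(h)$. In (i) we have $a\to\infty$ and $w_{2k-1}=c^{2k-1}$, so the claim is \eqref{e:window} in setting (A). Part (iii) is \eqref{e:window} in setting (B).

In (ii) we have $a\to0$ and $q:=p^2n_2=c^2n^{-(k-2)/(k-1)}\to0$. By Lemma \ref{l:centre}, the $2$-centre $H$ can be coupled with $G(n,q)$ so that whp they differ in $o(qn^2)$ edges. Also $\E Z\le aqn^2=o(qn^2)$. So (ii) follows from \eqref{e:centre} and (iii).
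\end{proof}

\section{Discussion}\label{Dis}

Above the critical window, the genus of $G(n_1,n_2,p)$ is now known asymptotically for all $1\ll n_1\le n_2$, except in parts of the transition ranges. Three cases remain, and in each we know only the order of magnitude.

The first is the part of each range beyond Theorem \ref{main5}. For $\lambda>\frac1{L-1}$ the clusters of shortest cycles are no longer bounded. One must then optimise a packing globally, orient it consistently, and ensure that the spare darts can still be covered by longer faces. The same difficulty is present in $G(n,p)$, and we do not know whether a limiting constant exists.

\begin{question}
Let $k\ge3$ and $q=cn^{-(k-2)/(k-1)}$. Does $g(G(n,q))/(qn^2)$ converge in probability for every $c>0$?
\end{question}

The second case is $p=\Theta(p_k)$ with $n_2=\Theta(n_1^{k/(k-1)})$, where the transition takes place at $a=\Theta(1)$. Short cycles then compete at the vertices of $N_2$ as well as at the edges.

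The third case is the last transition when $n_2\gg n_1^2$, which has no counterpart in $G(n,p)$. Heuristically, one must build a triangulated surface on $N_1$ that uses every pair as an edge, and has a face for the neighbourhood of each vertex of degree three in $N_2$. A pair lying in $X$ such neighbourhoods needs at least $\max\{1,\lceil X/2\rceil\}$ parallel edges. Attaining this requires a suitably balanced orientation of the triples.

\begin{question}
Let $n_2\gg n_1^2$ and $p^3n_1n_2\to\lambda\in(0,\infty)$, and let $X\sim\mathrm{Po}(\lambda)$. Is it true that whp
\[
g(G(n_1,n_2,p))=(1+o(1))\frac{n_1^2}{12}\,\E\max\{1,\lceil X/2\rceil\}\,?
\]
\end{question}

\end{document}
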